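\documentclass[conference,a4paper,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\def\cX{{\mathcal X}}
\def\cD{{\mathcal D}}
\def\cM{{\mathcal M}}
\def\bE{{\mathbb E}}
\def\bP{{\mathbb P}}

\title{A Run-Length Proof for the Feedback Capacity of the Ising Channel with Alphabet Size up to Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the formula of Aharoni, Sabag and Permuter for the feedback capacity of the Ising channel with at most eight symbols. The known converse bounds the capacity by the average reward of a Markov decision process (MDP) and verifies a conjectured solution of its Bellman equation case by case. We replace these steps with one observation: every run of the output, except the last, can be matched to its own change of the input, and the channel coin at that change decides the parity of the run length. It follows that $n$ channel uses convey at most three bits more than $n$ times the claimed capacity. The restriction to eight symbols appears as the condition that a single constant be non-negative. Apart from this observation, the proof uses only the inequalities of Gibbs and Fano, the asymptotics of a binomial coefficient, and the law of large numbers.
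\end{abstract}

\section{Introduction}\label{sec:intro}
At each use, the Ising channel \cite{BB} tosses a fair coin and outputs either its current input or its previous one. Elishco and Permuter \cite{EP} found its feedback capacity for binary inputs by solving a dynamic program with a continuous state space, and they gave an optimal coding scheme. A second binary converse follows from the Q-graph bound of \cite{SPP}. Aharoni, Sabag and Permuter solved the ternary case in \cite{ASP19}, and all alphabets of size at most eight in \cite[Theorem 3]{ASP}. The latter theorem is the subject of this paper.

The converse in \cite{ASP} starts from a Q-graph and a test distribution on the outputs, both found by reinforcement learning. The duality bound for finite-state channels with feedback \cite{SP,HSAP} then bounds the capacity by the average reward of an MDP. Finally, a value function with four branches is conjectured, and the Bellman equation is checked for ten types of state--input pairs. The recent survey \cite{survey} also presents the theorem through Q-graphs, and we know of no earlier proof that avoids this machinery.

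Our converse needs no Q-graph, MDP or value function. The noise entropy is exactly one bit for each change of the input. The output can be described with $\rho$ bits per symbol, where $\rho$ is the claimed capacity, plus a surcharge of $1+\rho/2$ bits for each run of odd length and $1-\rho/2$ bits for each run of even length. We match runs to input changes in such a way that no feedback encoder can favor either parity. The surcharge is then at most one bit per input change on average, and it cancels against the noise entropy.

The matching (Lemma \ref{lem:match}) is the contribution of this paper. The other ingredients are known. Bounding the output entropy with a test distribution is the classical duality method \cite{Topsoe}. Our test distribution is the one in \cite[Appendix A]{ASP}, rewritten in terms of runs. Run-length descriptions and the associated dual bounds are standard for sticky channels \cite{Mitz,CR,Kov}. There, input and output runs correspond one to one, whereas the Ising channel can delete and merge runs. The coding scheme is that of \cite{EP,ASP}. We prove everything we need from these works.

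Section \ref{sec:preli} defines the model, and Section \ref{sec:main} states the results. The matching is constructed in Section \ref{sec:match} and applied in Section \ref{sec:bounds}, which completes the proof. Section \ref{sec:conclusions} discusses the threshold at eight symbols.

\section{Preliminaries}\label{sec:preli}
This section sets up the notation and the communication problem.

\subsection{Notation}
We write $y^n$ for $(y_1,\dots,y_n)$ and $H_2$ for the binary entropy function, and we take logarithms to base 2. A \emph{run} of a sequence is a maximal block of consecutive equal symbols. Gibbs' inequality states that $H(Z)\le\bE[\log(1/T(Z))]$ for every probability distribution $T$ on the finite alphabet of $Z$, with equality when $T$ is the law of $Z$. This and the other standard facts that we use can be found in \cite{CT}.

\subsection{Ising Channel with Feedback}
The inputs and outputs take values in an alphabet $\cX$ of size $k\ge2$. The initial state $X_0\in\cX$ is fixed and known to both terminals. This assumption does not affect the capacity, since one channel use suffices to set the state. The outputs are
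\begin{equation}\label{eq:channel}
Y_t=\begin{cases}X_t, & B_t=0,\\ X_{t-1}, & B_t=1,\end{cases}
\end{equation}
where $B_1,B_2,\dots$ are independent fair bits, independent of the message.

A feedback code of length $n$ has a message $M$ that is uniform on a finite set $\cM$, inputs $X_t=f_t(M,Y^{t-1})$, and an estimate of $M$ computed from $Y^n$. Its rate is $\frac1n\log|\cM|$. The feedback capacity $C_\mathsf{FB}$ is the supremum of the rates that are achievable with error probability tending to zero. Note that $(M,B^{t-1})$ determines both $X^t$ and $Y^{t-1}$, and that $B_t$ is independent of $(M,B^{t-1})$.

\section{Main Results}\label{sec:main}
We prove the following theorem, which is \cite[Theorem 3]{ASP}.

\begin{theorem}[Feedback capacity]\label{thm:capacity}
For $2\le k\le 8$, the Ising channel has feedback capacity
\begin{equation}\label{eq:capacity}
C_\mathsf{FB}=\max_{\theta\in[0,1]}2\,\frac{H_2(\theta)+(1-\theta)\log(k-1)}{\theta+3}=\frac12\log\frac1p,
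\end{equation}
where $p$ is the only root in $[0,1]$ of $x^4-((k-1)^4+4)x^3+6x^2-4x+1$.
\end{theorem}

Throughout, $p$ denotes this root and $\rho=\frac12\log\frac1p$. The uniqueness of $p$ and the second equality in \eqref{eq:capacity} are shown in Section \ref{sec:constants}. The first equality follows from the next two theorems.

\begin{theorem}[Upper bound]\label{thm:ub}
For $2\le k\le8$, every feedback code of length $n$ satisfies
\begin{equation*}
I(M;Y^n)\le n\rho+3 .
\end{equation*}
Consequently, $C_\mathsf{FB}\le\rho$.
\end{theorem}

\begin{theorem}[Coding scheme]\label{thm:code}
For every $k\ge2$, Algorithm \ref{alg:code} achieves all rates below $\rho$.
\end{theorem}

Theorem \ref{thm:ub} is proved in Section \ref{sec:ub}, and Theorem \ref{thm:code} in Section \ref{sec:code}. Together they also give the optimality of the scheme for $k\le8$, which is \cite[Theorem 4]{ASP}.

\begin{algorithm}[H]
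\caption{The scheme of \cite{EP,ASP}, with a constant-composition message set}
\label{alg:code}
\textbf{Messages:} Put $\nu_0=X_0$ and $m=\lfloor pN\rfloor$. The messages are the words $\nu^N\in\cX^N$ in which $\nu_i=\nu_{i-1}$ for exactly $m$ indices $i\in\{1,\dots,N\}$.

\smallskip
\textbf{Encoder:} For $i=1,\dots,N$, send $\nu_i$. If the output is $\nu_{i-1}$, send $\nu_i$ once more.

\smallskip
\textbf{Decoder:} Having found $\nu_{i-1}$, read one output. If it differs from $\nu_{i-1}$, take it as $\nu_i$. Otherwise, take the next output as $\nu_i$.
\end{algorithm}

\section{Matching Output Runs to Input Changes}\label{sec:match}
Fix a feedback code of length $n$. Let $\ell_1,\dots,\ell_r$ be the lengths of the runs of $Y^n$, and let
\begin{equation*}
\cD=\{t\in\{1,\dots,n\}:X_t\ne X_{t-1}\}
\end{equation*}
be the set of times at which the input changes. All of these are random. The following lemma holds for every alphabet size.

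\begin{lemma}\label{lem:match}
Let $c$ be a function on the integers that equals $c_0\ge0$ on the even integers and $c_1\ge0$ on the odd integers. Then
\begin{equation*}
\bE\Bigg[\sum_{j=1}^{r-1}c(\ell_j)\Bigg]\le\frac{c_0+c_1}{2}\,\bE|\cD| .
\end{equation*}
\end{lemma}

\begin{proof}
Let $K_t\ge0$ be the number of consecutive copies of the symbol $X_{t-1}$ at the end of $Y^{t-1}$. Consider a run other than the last one. Suppose it has symbol $a$ and length $\ell$, and ends at time $u<n$, so that $Y_u=a\ne Y_{u+1}$. We match it to a time $t$ as follows.
\begin{itemize}
\item If $X_u\ne a$, then $Y_u=a$ forces $B_u=1$ and $X_{u-1}=a$. We take $t=u$, for which $K_t=\ell-1$.
\item If $X_u=a$, then $Y_{u+1}\ne a$ forces $B_{u+1}=0$ and $X_{u+1}\ne a$. We take $t=u+1$, for which $K_t=\ell$.
\end{itemize}
In both cases,
\begin{equation*}
t\in\cD,\qquad \ell=K_t+B_t,\qquad u=t-1+B_t .
\end{equation*}
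The last identity recovers the run from $t$, so different runs are matched to different times. Since $c\ge0$, it follows that
\begin{equation}\label{eq:pathwise}
\sum_{j=1}^{r-1}c(\ell_j)\le\sum_{t\in\cD}c(K_t+B_t).
\end{equation}
Both $K_t$ and the event $\{t\in\cD\}$ are determined by $(M,B^{t-1})$. Given $(M,B^{t-1})$, the bit $B_t$ is fair, so $K_t+B_t$ is even or odd with equal probability. The right-hand side of \eqref{eq:pathwise} therefore has expectation $\frac{c_0+c_1}{2}\sum_{t=1}^n\bP(t\in\cD)=\frac{c_0+c_1}{2}\,\bE|\cD|$.
\end{proof}

\section{Bounds on the Feedback Capacity}\label{sec:bounds}
We first record the properties of $p$ and $\rho$, and then prove the two bounds.

\subsection{The Two Capacity Expressions}\label{sec:constants}
The polynomial in Theorem \ref{thm:capacity} equals $(1-x)^4-(k-1)^4x^3$. Its roots in $[0,1]$ are therefore the solutions of $g(x)=1$, where $g(x)=x+(k-1)x^{3/4}$. As $g$ increases strictly and continuously from $0$ to $k$, there is exactly one root $p$, and $0<p<1$. The definition of $\rho$ and the equation $g(p)=1$ give
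\begin{equation}\label{eq:logs}
\log\frac1p=2\rho,\qquad \log\frac{k-1}{1-p}=\frac32\rho .
\end{equation}
Moreover, $\rho\le2$ means $p\ge\frac1{16}$, and $g(\frac1{16})=\frac{2k-1}{16}$. Hence
\begin{equation}\label{eq:threshold}
\rho\le2\quad\Longleftrightarrow\quad k\le8 .
\end{equation}
Finally, by Gibbs' inequality and \eqref{eq:logs}, every $\theta\in[0,1]$ satisfies
\begin{equation}\label{eq:max}
H_2(\theta)+(1-\theta)\log(k-1)\le\theta\log\frac1p+(1-\theta)\log\frac{k-1}{1-p}=\frac{\theta+3}{2}\,\rho,
\end{equation}
with equality at $\theta=p$. Thus the maximum in \eqref{eq:capacity} equals $\rho$.

\subsection{Upper Bound for $k\le8$}\label{sec:ub}
\begin{proof}[Proof of Theorem \ref{thm:ub}]
The pair $(M,Y^{t-1})$ determines $X_{t-1}$ and $X_t$. Given this pair, $Y_t$ is uniform on two symbols if $t\in\cD$, and is constant otherwise. By the chain rule,
\begin{equation}\label{eq:noise}
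H(Y^n|M)=\bE|\cD| .
\end{equation}

To bound $H(Y^n)$, generate an infinite test sequence run by run. The symbol of the first run is uniform on $\cX$, and the symbol of each later run is uniform on the $k-1$ symbols that differ from the preceding one. The lengths are drawn independently from the distribution
\begin{equation*}
w(2i+1)=w(2i+2)=\frac{1-p}{2}\,p^{\,i},\qquad i=0,1,2,\dots
\end{equation*}
By \eqref{eq:logs}, both lengths $\ell\in\{2i+1,2i+2\}$ satisfy
\begin{equation}\label{eq:cost}
\log\frac{k-1}{w(\ell)}=1+\frac32\rho+2i\rho=\rho\ell+c(\ell),
\qquad\text{where }
c(\ell)=\begin{cases}1+\rho/2,&\ell\text{ odd},\\ 1-\rho/2,&\ell\text{ even}.\end{cases}
\end{equation}
The two values of $c$ average to $1$, and by \eqref{eq:threshold} they lie in $[0,2]$.

Let $T$ be the law of the first $n$ symbols of the test sequence. The test sequence begins with $y^n$ whenever its first $r$ runs are exactly the $r$ runs of $y^n$, so
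\begin{equation}\label{eq:test}
T(y^n)\ge\frac{k-1}{k}\prod_{j=1}^r\frac{w(\ell_j)}{k-1}.
\end{equation}
We conclude that
\begin{align*}
H(Y^n)&\overset{(a)}{\le}\log\frac{k}{k-1}+n\rho+\bE\Bigg[\sum_{j=1}^{r}c(\ell_j)\Bigg]\\
&\overset{(b)}{\le}n\rho+3+\bE\Bigg[\sum_{j=1}^{r-1}c(\ell_j)\Bigg]\\
&\overset{(c)}{\le}n\rho+3+\bE|\cD| .
\end{align*}
Step (a) is Gibbs' inequality combined with \eqref{eq:cost}, \eqref{eq:test} and $\sum_j\ell_j=n$. Step (b) uses $\frac{k}{k-1}\le2$ and $c(\ell_r)\le2$. Step (c) is Lemma \ref{lem:match}.

Subtracting \eqref{eq:noise} gives $I(M;Y^n)\le n\rho+3$. By Fano's inequality, a code with error probability $P_e$ satisfies $(1-P_e)\log|\cM|\le n\rho+4$, and hence $C_\mathsf{FB}\le\rho$.
\end{proof}

\subsection{Coding Scheme}\label{sec:code}
\begin{proof}[Proof of Theorem \ref{thm:code}]
When $\nu_i$ is first sent, the previous input is $\nu_{i-1}$, so an output other than $\nu_{i-1}$ must be $\nu_i$. If $\nu_i$ is sent again, the current and previous inputs agree, and the output is $\nu_i$. By induction on $i$, the decoder recovers every symbol.

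Each of the $m$ symbols with $\nu_i=\nu_{i-1}$ takes two channel uses. Each of the other $N-m$ symbols takes one or two, as decided by a fresh fair coin. For every message, the total number of uses is therefore distributed as $N+m+\mathrm{Bin}(N-m,\frac12)$. Divided by $N$, this tends to $\frac{p+3}{2}$ in probability.

Fix $\epsilon\in(0,1)$ and take $N=\lfloor 2(1-\epsilon)n/(p+3)\rfloor$. Run the scheme for exactly $n$ channel uses, padding arbitrarily if it ends early. An error occurs only if it has not ended, and the probability of this tends to zero as $n\to\infty$. The rate is
\begin{equation*}
\frac1n\log\left[\binom Nm(k-1)^{N-m}\right]\longrightarrow(1-\epsilon)\,2\,\frac{H_2(p)+(1-p)\log(k-1)}{p+3}=(1-\epsilon)\rho,
\end{equation*}
where the last step is the case of equality in \eqref{eq:max}. Since $\epsilon$ is arbitrary, all rates below $\rho$ are achieved.
\end{proof}

Theorems \ref{thm:ub} and \ref{thm:code} give $C_\mathsf{FB}=\rho$ for $2\le k\le8$. Together with Section \ref{sec:constants}, this proves Theorem \ref{thm:capacity}.

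\section{Discussion and Conclusions}\label{sec:conclusions}
We derived the feedback capacity of the Ising channel with at most eight symbols directly from the operational definition. Feedback enters the converse at one point only: the encoder must commit to an input change before it sees the coin that fixes the parity of $K_t+B_t$.

The proof also explains the condition $\rho\le2$, which in \cite[Appendix A]{ASP} comes out of the Bellman verification. Some input changes are matched to no output run, for instance when the input passes through a symbol that never reaches the output. Inequality \eqref{eq:pathwise} adds a term for each such change, which is legitimate because both surcharges $1\pm\rho/2$ are non-negative. For $k\ge9$ the surcharge of an even run is negative, and this step fails. Our converse makes no claim in that range, for which separate bounds are given in \cite[Theorems 5 and 6]{ASP}.

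\end{document}
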